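# Single-Source Personalized PageRank in Linear Time on All but the Sparsest Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-source Personalized PageRank query with relative error (SSPPR-R) asks for every score $\pi(s,t)\ge\delta$ in a directed graph with $n$ nodes and $m$ edges, to within a factor $1\pm c$. Let $L=\log(2+\frac{\log n}{m\delta})$. For small $\delta$, the best known time bound is $O(\min(mL,\ m+nL\log n,\ m\log n))$, against a lower bound of $\Omega(m)$. We give an algorithm with expected time
$$O\Big(m+m\,\frac{\log\min(n,L)}{\log(2+m/n)}\Big).$$
For $1/\delta\le\mathrm{poly}(n)$, this is $O(m\log\log n)$ on every graph. It is the optimal $O(m)$ once $m\ge n\log^{\sigma}n$, for any fixed $\sigma>0$; the previous requirement was $m\ge n\log^2n$. For $\delta=1/n$ the bound is $O(m\log\log\log n)$, and for $\delta=0$ it is $O(m)$ once $m\ge n^{1+\sigma}$. We obtain similar improvements for absolute error and for the single-target query. Linear time on graphs with $m=O(n)$ remains open, and we show that ordinary push operations alone cannot achieve it.

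## 1 Introduction

An $\alpha$-decay random walk stops at each step with probability $\alpha$, and otherwise moves to a uniformly random out-neighbor. The Personalized PageRank (PPR) score $\pi(s,t)$ is the probability that such a walk from $s$ stops at $t$. These scores are a basic proximity measure in search, recommendation and graph learning.

Jiang, Liu, Luo and Xiao [8] determined the complexity of estimating all scores above a polynomially small threshold, provided that the average degree is $\Omega(\log^2n)$. On graphs of constant average degree, a factor of $\log n$ still separates the known bounds. We reduce that factor to $\log\log n$, and remove it when the average degree is any fixed positive power of $\log n$.

### 1.1 Problem Formulation

The input graph is directed and is given by adjacency lists. It has no parallel edges, and every node has an out-edge, possibly a self-loop. Thus $n\le m\le n^2$. As in [8], the parameters $\alpha\in(0,1)$, $c\in(0,\frac12]$ and $p_f\in(0,1)$ are constants. Each guarantee must hold for all the relevant nodes simultaneously, with probability at least $1-p_f$.

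**Definition 1.1 (SSPPR-R).** Given $s$ and $\delta\in[0,\frac12]$, return estimates with $|\hat\pi(s,t)-\pi(s,t)|\le c\,\pi(s,t)$ for all $t$ such that $\pi(s,t)\ge\delta$.

**Definition 1.2 (SSPPR-A).** Given $s$ and $\varepsilon\in(0,1)$, return estimates with $|\hat\pi(s,t)-\pi(s,t)|\le\varepsilon$ for all $t$.

**Definition 1.3 (STPPR).** Given $t$ and $\delta$, meet the guarantee of Definition 1.1 for all $s$ such that $\pi(s,t)\ge\delta$.

Since $O(m)$ queries reveal the whole graph, we measure running time. Arithmetic has unit cost; Appendix D discusses word size.

### 1.2 Existing Results for SSPPR-A, SSPPR-R and STPPR

**Upper Bounds.** Random walks answer SSPPR-R in $O(\log(1/\delta)/\delta)$ time [8]. For smaller $\delta$, forward push [2] followed by walks [11] can be scheduled to take $O(mL)$ time [13], where
$$L=\log\Big(2+\frac{\log n}{m\delta}\Big).$$
The main algorithm of [8] achieves $O(m+nL\log n)$. Recently, Bertram, Jensen, Thorup, Wang and Yan [4] obtained $O(m\log n)$ for both SSPPR-R and STPPR, even for $\delta=0$. Their vertex-freezing technique stops pushing from a node after $O(\log n)$ pushes.

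The other known bounds for STPPR are $O(m\log\frac1\delta)$ and $O(n\log n/\delta)$ [3, 10]. For SSPPR-A they are $O(1/\varepsilon^2)$ [8], $O(\sqrt{m\log n}/\varepsilon)$ [12] and $O(m\log\frac1\varepsilon)$ [13].

**Lower Bounds.** For all $m\in\Omega(n)\cap O(n^2)$, the three problems require the following numbers of adjacency-list queries [8]:

- SSPPR-R: $\Omega(\min(m,\log(1/\delta)/\delta))$.
- SSPPR-A: $\Omega(\min(m,1/\varepsilon^2))$.
- STPPR: $\Omega(\min(m,n\log n/\delta))$.

The first and third bounds, without the logarithms, also appear in [3].

**Table 1.** Bounds for SSPPR-R. The constant $\sigma>0$ is arbitrary.

| Threshold | Best known, $m=O(n)$ | New, $m=O(n)$ | $O(m)$ known for | $O(m)$ now for |
|---|---|---|---|---|
| $\delta=1/n$ | $n\log\log n$ [13] | $n\log\log\log n$ | $m\ge n\log n$ | $m\ge n(\log\log n)^\sigma$ |
| $\delta=n^{-O(1)}$ | $n\log n$ [4, 13] | $n\log\log n$ | $m\ge n\log^2n$ [8] | $m\ge n\log^\sigma n$ |
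| $\delta=0$ | $n\log n$ [4] | $n\log n$ | none | $m\ge n^{1+\sigma}$ |

### 1.3 Our Results and Discussion

Logarithms are to base 2 unless marked otherwise. For $\lambda\ge1$, write
$$F(\lambda)=m\Big(1+\frac{\log\lambda}{\log(2+m/n)}\Big).$$
Fix $\sigma>0$. If $m\ge n\lambda^\sigma$, then $F(\lambda)=O(m)$. It follows that $F(\lambda)=O(m+n\lambda^\sigma)$ for all $m$.

**Theorem 1.4 (Improved upper bound of SSPPR-R).** *SSPPR-R can be answered in expected time $O(F(\min(n,L)))$.*

In particular, the term $nL\log n$ of [8] becomes $nL^\sigma$. Combined with the walk algorithm and the lower bound of [8], the theorem shows that the complexity of SSPPR-R is
$$\Theta\big(\min(m,\ \log(1/\delta)/\delta)\big)\qquad\text{whenever } m\ge n\cdot\min(n,L)^\sigma .$$

**Theorem 1.5 (SSPPR-R and STPPR without failure).** *Let $\lambda=\min(n,\log\frac1\delta)$. Both queries can be answered in expected time $O(F(\lambda))$, with an output that is always correct and never overestimates. They can also be answered deterministically in time $O(m(1+\log\lambda))$.*

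For STPPR this is optimal whenever $\delta\le n\log n/m$ and $m\ge n\lambda^\sigma$.

**Theorem 1.6 (Improved upper bound of SSPPR-A).** *SSPPR-A can be answered in expected time $O(F(2+\frac1{m\varepsilon^2}))$.*

This extends the range in which the lower bound is tight from $1/\varepsilon^2=O(m)$ to $1/\varepsilon^2\le m\,(2+m/n)^{O(1)}$.

The ideal result would be $O(m)$ time on every graph for every polynomially small $\delta$. We do not prove it: on the sparsest graphs a factor of $O(\log\log n)$ remains. The next theorem shows that this factor is necessary for *push-only* algorithms, defined in Section 4. Our deterministic single-source algorithm is one of them.

**Theorem 1.7 (Lower bound for push-only algorithms).** *For large $n$ and $\delta\le n^{-2}$, there is a graph with $\Theta(n)$ nodes and edges on which every push-only SSPPR-R algorithm makes $\Omega(n\log\min(n,\log\frac1\delta))$ pushes.*

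## 2 Notations and Tools

**Notations.** Vectors are rows unless stated otherwise, inequalities between vectors are entrywise, and $e_s$ is the indicator vector of $s$. Let $\beta=1-\alpha$. Set $Q(u,v)=\beta/d_{\rm out}(u)$ for each edge $(u,v)$, and $Q(u,v)=0$ otherwise.

For $B\in\{Q,Q^\top\}$, put $\Gamma=\sum_{k\ge0}B^k$ and $x=e_s\Gamma$. Then $\alpha x=\pi(s,\cdot)$ if $B=Q$, and $\alpha x=\pi(\cdot,s)$ if $B=Q^\top$. We sample from a fixed distribution in constant time using an alias table, which is built in linear time [9].

**Definition 2.1 (Certificate).** Let $B$ be a nonnegative matrix and $\eta\in(0,1)$. An *$\eta$-certificate* for $(B,s)$ is a pair of vectors $p,\rho\ge0$ with
$$p+\rho=e_s+pB\qquad\text{and}\qquad\rho\le\eta p .$$

The equation is the usual invariant of forward and backward push [1, 2], with reserve $p$ and residue $\rho$. The inequality compares the residue of each node with its own reserve.

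**Lemma 2.2 (Error of a certificate).** (Proof in Appendix A.) *Let $(p,\rho)$ be an $\eta$-certificate for $(B,s)$, where $B\in\{Q,Q^\top\}$. Then $x=p+\rho\Gamma$, and for every integer $K\ge1$:*

1. $\sum_{k<K}\rho B^k\le\eta Kx$;
2. *every entry of $\sum_{k\ge K}\rho B^k$ is at most $\eta\beta^K/\alpha^2$;*
3. $\rho\Gamma\le(\eta n/\alpha)\,x$.

## 3 Improved Upper Bounds for PPR Queries

By Lemma 2.2, relative error $c$ above the threshold $\delta$ needs only $1/\eta=O(\log\frac1\delta)$. Our main task is therefore the following.

**Theorem 3.1 (Computing a certificate).** *For $B\in\{Q,Q^\top\}$, an $\eta$-certificate for $(B,s)$ can be computed in expected time $O(F(1/\eta))$, or deterministically in time $O(m\log\frac2\eta)$.*

**Current Bottlenecks.** Several algorithms lower a threshold geometrically and resolve large entries before small ones [6, 8, 13]. Ours does too, and it addresses two costs of this approach.

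1. *A node stays active for too long.* Freezing [4] allows $O(\log n)$ pushes per node. We subsidize a node only while the threshold falls by a factor of about $1/\eta$. Afterwards we discard its small residues. It may still forward large amounts, but that work is charged to the mass it moves.
2. *A pass over the edges gains only a constant factor in accuracy.* We gain a factor $\Delta\approx\sqrt{m/n}$. Sampling guesses how much each node should push, one exact pass evaluates the guess, and local corrections repair it.

Alternating sampling with exact residue computation goes back to Halton [7]. Correcting a guess by firing and unfiring nodes is the idea of Friedrich and Levine [5] for growth models. We need a version whose cost is local and whose output has a nonnegative residue.

**Weights.** One abstraction covers both directions. For a nonnegative $n\times n$ matrix $A$, let $d(v)$ be the number of nonzero entries in row $v$, and let $a(v)$ be their sum. Fix an integer $\Delta\ge2$ and the constant $\gamma=(1+\beta)/2<1$. A column vector $h$ is a *weight* for $A$ if:

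- **(W1)** $Ah\le\gamma h$;
- **(W2)** $h(v)\ge d(v)+\Delta^2(1+a(v))$ for all $v$;
- **(W3)** $A(u,v)\ge1/h(v)$ whenever $A(u,v)>0$.

Write $\|y\|_h=\sum_v|y(v)|h(v)$ and $H=\sum_vh(v)$. By (W1), $\|yA\|_h\le\gamma\|y\|_h$. The weight appears only in the analysis.

**Lemma 3.2 (Existence of weights).** (Proof in Appendix B.) *For $B\in\{Q,Q^\top\}$, one can compute in $O(m)$ time a positive vector $\kappa$ such that the matrix $A(u,v)=\kappa(u)B(u,v)/\kappa(v)$ has a weight with $H=O(m+n\Delta^2)$.*

Multiplying coordinate $v$ of both vectors by $\kappa(v)/\kappa(s)$ turns an $\eta$-certificate for $(A,s)$ into one for $(B,s)$. From now on we work with $A$, and we build an alias table for each of its rows.

### 3.1 RoundFire

A round receives a residue $r\ge0$, a threshold $\theta$, and a batch size $b(v)\in\{\theta,\Delta\theta\}$ for every node. It finds push amounts $z\ge0$ such that the new residue $r'=r+zA-z$ is small and nonnegative.

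To *fire* $v$ is to increase $z(v)$ by $b(v)$ and update $r'$ exactly. To *unfire* $v$ is the inverse operation. Each takes $O(1+d(v))$ time.

```text
Algorithm 1: RoundFire(A, r, θ, Δ, b)
1  z ← 0;  y ← r
2  while some v has y(v) ≥ 3b(v):                          // guess
3      z(v) ← z(v) + b(v);  y(v) ← y(v) − b(v)
4      split b(v)a(v) into ⌈Δ b(v)a(v)/θ⌉ packets of size ≤ θ/Δ
5      for each packet: draw w with probability A(v,w)/a(v),
           independently, and add the packet's size to y(w)
6  r′ ← r + zA − z                                         // evaluate
7  while some v has r′(v) < 0 or r′(v) ≥ 5b(v):            // repair
8      unfire v if r′(v) < 0, and fire v otherwise
9  return z, r′
```

Each vector is stored with a list of its touched coordinates. Both loops use a worklist that is updated whenever a coordinate changes.

**Lemma 3.3 (RoundFire guarantee).** (Proof in Appendix C.) *Algorithm 1 halts with probability one. Its output satisfies:*

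1. *each $z(v)$ is a nonnegative integer multiple of $b(v)$;*
2. *$r'=r+zA-z$, and $0\le r'(v)<5b(v)$ for all $v$;*
3. $\|z\|_h\le\|r\|_h/(1-\gamma)$.

*Its expected time is*
$$O\Big(|\mathrm{supp}\,r|+\frac{\|r\|_h}{\Delta\theta}+\mathbb E\sum_{v\in\mathrm{supp}\,z}h(v)\Big).$$
*If $\Delta=2$, the same statements hold for the deterministic algorithm that omits lines 2–5.*

### 3.2 FadePush

Round $i$ uses the threshold $\theta_i=\Delta^{-i}$. We record the first round $f(v)$ whose output has $z(v)>0$. Node $v$ is *old* in round $i$ if $i>f(v)+W$, where $W$ is set in line 1 below. Old nodes fire in larger batches, and their leftover residue is discarded after each round.

```text
Algorithm 2: FadePush(A, s, Δ, η)
1  W ← ⌈log_Δ(10/η)⌉;  p, ρ ← 0;  r ← e_s;  f(v) ← ∞ for all v
2  for i = 1, 2, … while r ≠ 0:
3      let b(v) be θ_{i−1} if v is old and θ_i otherwise   // on demand
4      (z, r) ← RoundFire(A, r, θ_i, Δ, b);  p ← p + z
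5      for v in supp z with f(v) = ∞:  f(v) ← i
6      for old v in supp r:  ρ(v) ← ρ(v) + r(v);  r(v) ← 0
7  return p, ρ
```

**Correctness.** By Lemma 3.3, every round preserves the identity $p+\rho+r=e_s+pA$ and keeps all three vectors nonnegative. At termination $r=0$.

A node that never becomes old has $\rho(v)=0$. For any other node, $p(v)\ge\theta_{f(v)}$. The amount discarded at $v$ in round $i$ is less than $5\theta_{i-1}$, so
$$\rho(v)\le\sum_{i>f(v)+W}5\theta_{i-1}\le10\,\Delta^{-W}\theta_{f(v)}\le\eta\,p(v).$$
Hence the output is always an $\eta$-certificate.

### 3.3 Complexity Analysis

Let $r_i$ be the residue at the start of round $i$, and let $z_i$ be the vector returned in that round. Every execution has three properties.

- **(a)** $r_i(v)<5\theta_{i-1}$ for all $i$ and $v$. This is clear for $i=1$. Afterwards it follows from Lemma 3.3(2) and line 6.
- **(b)** $r_i(v)=0$ for $i>f(v)+W+1$, by line 6.
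- **(c)** If $i<f(v)$, then $r_{i+1}(v)=r_i(v)+(z_iA)(v)\ge r_i(v)$.

Lines 5–6 visit only coordinates touched during the round. Since $\Delta\theta_i=\theta_{i-1}$, it suffices to sum the three terms in Lemma 3.3 over all rounds. We bound each sum by $O(WH)$ in every execution.

**Residue mass.** Fix $v$. For any finite $k\le f(v)$, properties (c) and (a) give
$$\sum_{i\le k}\frac{r_i(v)}{\theta_{i-1}}\le r_k(v)\sum_{i\le k}\frac1{\theta_{i-1}}\le\frac{2r_k(v)}{\theta_{k-1}}<10 .$$
Each of the $W+1$ rounds after $f(v)$ contributes less than 5. Later rounds contribute nothing, by (b). Therefore
$$\sum_i\frac{\|r_i\|_h}{\theta_{i-1}}\le5(W+3)H.\tag{1}$$

**Exact firings.** A node belongs to $\mathrm{supp}\,z_i$ in at most $W+1$ rounds before it is old. These rounds contribute at most $(W+1)H$ in total.

An old node in $\mathrm{supp}\,z_i$ has $z_i(v)\ge\theta_{i-1}$. By Lemma 3.3(3), the total weight of these nodes in round $i$ is at most
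$$\frac{\|z_i\|_h}{\theta_{i-1}}\le\frac{\|r_i\|_h}{(1-\gamma)\theta_{i-1}}.$$
By (1), this sums to $O(WH)$.

**Scanning.** Suppose that $r_j(v)>0$ for some $j\le f(v)$, and take the least such $j$. Then $r_j(v)\ge\theta_{j-1}/h(v)$. For $j=1$ this is immediate. For $j>1$ it follows from $r_j(v)=(z_{j-1}A)(v)$ and (W3), since nonzero entries of $z_{j-1}$ are at least $\theta_{j-1}$.

For $j\le i\le f(v)$, properties (c) and (a) now give $\theta_{j-1}/h(v)<5\theta_{i-1}$. Thus $i-j<\log(5h(v))$. Together with (b), this shows that every node $v$ lies in $\mathrm{supp}\,r_i$ for $O(h(v)+W)$ rounds. Hence $\sum_i|\mathrm{supp}\,r_i|=O(WH)$. In particular, the algorithm terminates.

**Proof of Theorem 3.1.** Apply Lemma 3.3 to each round, conditioned on the earlier rounds, and sum. The expected time is $O(WH)$.

Choose $\Delta$ to be the largest power of two with $\Delta^2\le4m/n$. Then $\Delta\ge2$ and $\log\Delta=\Theta(\log(2+m/n))$. Lemma 3.2 gives $H=O(m)$, so $WH=O(F(1/\eta))$. For the deterministic bound, take $\Delta=2$ and omit the guess. ∎

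### 3.4 Answering the Queries

**Proof of Theorem 1.5.** Compute an $\eta$-certificate for $Q$ or $Q^\top$, according to the query, and output $\alpha p$. We have $p\le x$ by Lemma 2.2.

If $\lambda=n$, take $\eta=c\alpha/n$. Lemma 2.2(3) gives $p\ge(1-c)x$.

Otherwise let $K=\lceil\alpha^{-1}\ln\frac1\delta\rceil$, so that $\beta^K\le\delta$, and take $\eta=c/(K+1/\alpha)$. If $\alpha x(v)\ge\delta$, parts (1) and (2) of Lemma 2.2 give
$$x(v)-p(v)\le\eta Kx(v)+\eta\delta/\alpha^2\le\eta(K+1/\alpha)\,x(v)=c\,x(v).$$
In both cases $1/\eta=O(\lambda)$, and Theorem 3.1 gives the time bounds. ∎

To replace $\log\frac1\delta$ by $L$, we estimate the effect of the residue by random walks, as in [11]. Only long walks are needed, because the certificate already controls the short ones.

**Proof of Theorem 1.4.** If $\delta<n^{-3}$, then $L=\Omega(\log\frac1\delta)$ and Theorem 1.5 suffices. Otherwise, let $K$ be the least positive integer with
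$$\beta^K\le\frac{\alpha c^2m\delta}{12\ln(2n/p_f)}.$$
Then $K=O(L)=O(\log n)$. Compute an $\eta$-certificate for $(Q,s)$ with $\eta=c/(2K)$, in expected time $O(F(L))$. Writing $\pi=\pi(s,\cdot)$, we have
$$\pi=\alpha p+\alpha\sum_{k<K}\rho Q^k+\tau,\qquad\text{where }\tau=\alpha\rho Q^K\Gamma .$$
The middle term lies between $0$ and $c\pi/2$, by Lemma 2.2(1). Also, $\|\rho\|_1\le\eta\|x\|_1=\eta/\alpha$. If $\rho=0$ we are done.

Otherwise, run $N=\lceil m/K\rceil$ independent walks. Each starts at a node drawn from $\rho/\|\rho\|_1$, takes $K$ steps without stopping, and then continues as an $\alpha$-decay walk. The expected time is $O(N(K+1/\alpha))=O(m)$. Each walk adds
$$g=\frac{\beta^K\|\rho\|_1}{N}\le\frac{\beta^K}{\alpha m}\le\frac{c^2\delta}{12\ln(2n/p_f)}$$
to $\hat\tau$ at its endpoint, starting from $\hat\tau=0$.

Thus $\hat\tau(v)$ is a sum of independent variables in $[0,g]$, with mean $\tau(v)\le\pi(v)$. For $\pi(v)\ge\delta$, Bernstein's inequality gives
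$$\Pr\big[|\hat\tau(v)-\tau(v)|>c\pi(v)/2\big]\le2\exp\Big(-\frac{c^2\pi(v)}{12g}\Big)\le\frac{p_f}{n}.$$
By a union bound, $\alpha p+\hat\tau$ answers the query. ∎

**Proof of Theorem 1.6.** Compute an $\eta$-certificate for $(Q,s)$ with $\eta=\min(\frac12,\alpha\varepsilon\sqrt{mp_f})$. Start from $\hat\pi=\alpha p$. If $\rho\neq0$, run $m$ independent $\alpha$-decay walks from $\rho/\|\rho\|_1$, each adding $\|\rho\|_1/m$ at its endpoint. This estimator is unbiased, and
$$\mathbb E\|\hat\pi-\pi\|_2^2\le\frac{\|\rho\|_1^2}{m}\le\frac{\eta^2}{\alpha^2m}\le\varepsilon^2p_f .$$
Markov's inequality gives the accuracy guarantee, and Theorem 3.1 gives the time bound. ∎

## 4 Lower Bound for Push-Only Algorithms

A *push-only* algorithm starts with $p=0$ and $r=e_s$. Each push selects a node $v$ and an amount $t\in[0,r(v)]$. It adds $t$ to $p(v)$ and adds $t(e_vQ-e_v)$ to $r$. The output is $\alpha p$. The choices may depend on the whole graph.

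**Hard Instance.** Let $q=\beta/2$ and
$$\ell=\min\big(n,\lfloor\log_{1/q}(\alpha\beta/\sqrt\delta)\rfloor\big)=\Theta\big(\min(n,\log\tfrac1\delta)\big).$$
Take $k=\lfloor n/\ell\rfloor$ disjoint directed paths $v_1,\dots,v_\ell$. The source points to the first node of each path, and the last node of each path points to a common sink. Every node except the source has a self-loop. On each path,
$$x(v_\ell)=\frac\beta k\cdot\frac{q^{\ell-1}}{(1-q)^\ell}.$$
Hence $\pi(s,v_\ell)\ge\alpha\beta q^\ell/n\ge\sqrt\delta/n\ge\delta$.

**Proof of Theorem 1.7.** Fix a path. Suppose that $v_j$ is pushed $k_j$ times and receives a total of $I_j$ from its predecessor. At all times $r(v_j)\le I_j-(1-q)p(v_j)$, so a push raises $p(v_j)$ to at most $I_j+q\,p(v_j)$. By induction, the final reserve satisfies
$$p(v_j)\le I_j\,\frac{1-q^{k_j}}{1-q}.$$
Since $I_1\le\beta/k$ and $I_{j+1}=q\,p(v_j)$, a correct answer requires
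$$\frac12\le\frac{p(v_\ell)}{x(v_\ell)}\le\prod_{j=1}^{\ell}(1-q^{k_j})\le\exp\Big(-\sum_{j=1}^{\ell}q^{k_j}\Big).$$
Thus $\sum_jq^{k_j}<1$. By convexity, the average of the $k_j$ is at least $\log_{1/q}\ell$. Summing over the paths gives $\Omega(n\log\ell)$ pushes. ∎

This instance is easy for an algorithm that eliminates self-loops, so the theorem is not a lower bound for general algorithms.

## 5 Conclusion

A certificate with relative residue $\eta$ costs $O(1+\log(1/\eta)/\log(2+m/n))$ operations per edge. For polynomially small thresholds, this brings SSPPR-R within a factor $O(\log\log n)$ of optimal on every graph. It gives optimal time once the average degree is a fixed positive power of $\log n$. Whether $O(n)$ time is possible for $m=O(n)$ remains open, even at $\delta=1/n$.

## References

[1] R. Andersen, C. Borgs, J. Chayes, J. Hopcroft, V. Mirrokni, S.-H. Teng. Local computation of PageRank contributions. *Internet Mathematics*, 2008.

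[2] R. Andersen, F. Chung, K. Lang. Local graph partitioning using PageRank vectors. FOCS 2006.

[3] C. Bertram, M. V. Jensen, M. Thorup, H. Wang, S. Yan. Estimating random-walk probabilities in directed graphs. arXiv:2504.16481.

[4] C. Bertram, M. V. Jensen, M. Thorup, H. Wang, S. Yan. Instance-optimality of single-pair Personalized PageRank. arXiv:2611.12198.

[5] T. Friedrich, L. Levine. Fast simulation of large-scale growth models. arXiv:1006.1003.

[6] M. Ghadiri, H.-A. Nguyen, J. Yang. Entrywise approximation for matrix inversion and linear systems. arXiv:2504.19054.

[7] J. H. Halton. Sequential Monte Carlo. *Proc. Cambridge Philos. Soc.*, 1962.

[8] X. Jiang, H. Liu, S. Luo, X. Xiao. Near-optimality for single-source Personalized PageRank. PODS 2026. arXiv:2507.14462.

[9] A. J. Walker. An efficient method for generating discrete random variables with general distributions. *ACM Trans. Math. Software*, 1977.

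[10] H. Wang, Z. Wei, J. Gan, S. Wang, Z. Huang. Personalized PageRank to a target node, revisited. KDD 2020.

[11] S. Wang, R. Yang, X. Xiao, Z. Wei, Y. Yang. FORA: Simple and effective approximate single-source Personalized PageRank. KDD 2017.

[12] Z. Wei, J.-R. Wen, M. Yang. Approximating single-source Personalized PageRank with absolute error guarantees. ICDT 2024.

[13] H. Wu, J. Gan, Z. Wei, R. Zhang. Unifying the global and local approaches: An efficient power iteration with forward push. SIGMOD 2021.

## Appendix A. Proof of Lemma 2.2

Multiplying $p(I-B)=e_s-\rho$ by $\Gamma$ gives $x=p+\rho\Gamma$. Hence $p\le x$ and $\rho\le\eta x$.

We have $xB^k=\sum_{j\ge k}e_sB^j\le x$, which proves (1). Every entry of $B^j$ is at most $\beta^j$, so every entry of $xB^k$ is at most $\beta^k/\alpha$. Summing over $k\ge K$ proves (2).

For (3), regard $\Gamma(u,v)$ as the total weight of the walks from $u$ to $v$, where a walk's weight is the product of its entries of $B$. Let $\phi(u)$ be the total weight of the walks from $s$ that visit $u$ only at their last node. Splitting walks at their first visit to $u$ gives
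$$x(u)=\phi(u)\Gamma(u,u)\le\phi(u)/\alpha,\qquad x(v)\ge\phi(u)\Gamma(u,v).$$
Therefore $x(u)\Gamma(u,v)\le x(v)/\alpha$. Summing over $u$ and using $\rho\le\eta x$ proves (3). ∎

## Appendix B. Proof of Lemma 3.2

**Single source ($B=Q$).** Take $\kappa(v)=d_{\rm out}(v)+\Delta^2$ and $h=2\kappa/\beta$. Then $H=O(m+n\Delta^2)$.

- The rows of $Q$ sum to $\beta$, so $Ah=\beta h$. This gives (W1).
- Since $\kappa\ge\Delta^2$, we have $a(v)\le\kappa(v)/\Delta^2$. Thus $d(v)+\Delta^2(1+a(v))\le2\kappa(v)\le h(v)$, which is (W2).
- For an edge $(u,v)$, we have $A(u,v)h(v)=2\kappa(u)/d_{\rm out}(u)\ge1$, which is (W3).

**Single target ($B=Q^\top$).** Take $\kappa\equiv1$, so that $A=Q^\top$. Define column vectors
$$h_0(v)=d_{\rm in}(v)+d_{\rm out}(v)/\beta+\Delta^2(1+a(v)),\qquad h=\sum_{k\ge0}(A/\gamma)^kh_0 .$$
Every column of $A$ sums to $\beta<\gamma$, and $\sum_va(v)=\beta n$. So the series converges, and
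$$H=\frac{\sum_vh_0(v)}{1-\beta/\gamma}=O(m+n\Delta^2).$$
We have $Ah=\gamma(h-h_0)$, which gives (W1). The inequality $h\ge h_0$ gives (W2). It also gives (W3), because every nonzero entry $A(u,v)$ equals $\beta/d_{\rm out}(v)$. ∎

## Appendix C. Proof of Lemma 3.3

Let $\tilde z$ and $\tilde y$ be the values of $z$ and $y$ when the guess ends.

**Cost of the guess.** The vector $y$ stays nonnegative. An iteration at $v$ increases $\|z\|_h$ by $b(v)h(v)$. Conditioned on the past, it decreases $\|y\|_h$ in expectation by
$$b(v)\big(h(v)-(Ah)(v)\big)\ge(1-\gamma)\,b(v)h(v).$$
So $\mathbb E\|z\|_h\le\|r\|_h/(1-\gamma)$ when the loop is truncated after any fixed number of iterations. By monotone convergence, the guess ends with probability one, and
$$\mathbb E\|\tilde z\|_h\le\frac{\|r\|_h}{1-\gamma}.\tag{2}$$
By (W2) and $b(v)\ge\theta$, an iteration at $v$ takes time
$$O\Big(1+\frac{\Delta b(v)a(v)}{\theta}\Big)=O\Big(\frac{b(v)h(v)}{\Delta\theta}\Big).$$
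The iterations therefore take $O(\|r\|_h/(\Delta\theta))$ expected time in total. Initialization takes $O(|\mathrm{supp}\,r|)$.

**Error of the guess.** Let $\xi=(r+\tilde zA-\tilde z)-\tilde y$. Suppose that packet $j$ has size $g_j$, origin $v_j$ and destination $w_j$, and put $P_j(w)=A(v_j,w)/a(v_j)$. Then $\sum_jg_jP_j=\tilde zA$, and
$$\xi(w)=\sum_jg_j\big(P_j(w)-\mathbf 1[w_j=w]\big).$$
Both $g_j$ and $v_j$ are determined before $w_j$ is drawn. The summands are thus martingale differences, with conditional variance at most $g_j^2P_j(w)\le(\theta/\Delta)\,g_jP_j(w)$. Orthogonality and Fatou's lemma give
$$\mathbb E\,\xi(w)^2\le\frac\theta\Delta\,\mathbb E(\tilde zA)(w).$$
With (W1) and (2), this yields
$$\mathbb E\sum_wh(w)\,\xi(w)^2\le\frac{\theta\,\|r\|_h}{\Delta(1-\gamma)}.\tag{3}$$

**Validity of the repair.** Suppose that $z\ge0$ and $r'(v)<0$. Since $r'=r+zA-z$ and $r\ge0$, we must have $z(v)>0$. As $z(v)$ is a multiple of $b(v)$, unfiring $v$ leaves it nonnegative. So conclusion (1) holds throughout.

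**Cost of the repair.** Define
$$J_w=\begin{cases}[\,b(w),\,4b(w)\,]&\text{if }z(w)>0,\\ (-\infty,\,4b(w)\,]&\text{if }z(w)=0,\end{cases}\qquad\Phi=\sum_wh(w)\,\mathrm{dist}(r'(w),J_w).$$
When the guess ends, $\tilde y(w)<3b(w)$ for all $w$. Moreover, $\tilde y(w)\ge2b(w)$ if $\tilde z(w)>0$, because line 3 never takes $y(w)$ below $2b(w)$. Hence, at the start of the repair,
$$\mathrm{dist}(r'(w),J_w)\le\max\big(0,|\xi(w)|-b(w)\big)\le\frac{\xi(w)^2}{4b(w)}\le\frac{\xi(w)^2}{4\theta}.$$
By (3), the initial potential satisfies $\mathbb E\Phi_0=O(\|r\|_h/\Delta)$.

Split an operation at $v$ into two steps. The first changes $z(v)$ by $\pm b(v)$ and $r'(v)$ by $\mp b(v)$. It reduces the distance at $v$ by at least $b(v)$:

- When firing, $r'(v)$ drops by $b(v)$ and stays at least $4b(v)$. The right endpoint of $J_v$ does not change.
- When unfiring, the distance starts at $b(v)-r'(v)>b(v)$. It drops by $b(v)$ if $z(v)$ stays positive, and drops to zero otherwise.

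The second step adds $\pm b(v)e_vA$ to $r'$. Distance to an interval is 1-Lipschitz, so this raises $\Phi$ by at most $b(v)(Ah)(v)\le\gamma b(v)h(v)$.

Each operation therefore reduces $\Phi$ by at least $(1-\gamma)\theta h(v)$, and the repair terminates. If $R$ is the sum of $h(v)$ over all its operations, then
$$R\le\frac{\Phi_0}{(1-\gamma)\theta},\qquad\text{so}\qquad\mathbb ER=O\Big(\frac{\|r\|_h}{\Delta\theta}\Big).$$
By (W2), these operations take $O(R)$ time.

**Cost of the evaluation.** Line 6 and the construction of the repair worklist take $O(|\mathrm{supp}\,r|+\sum_{v\in\mathrm{supp}\,\tilde z}h(v))$ time. A node of $\mathrm{supp}\,\tilde z$ either lies in the support of the final $z$ or is unfired at least once. The sum is therefore at most $R+\sum_{v\in\mathrm{supp}\,z}h(v)$. This proves the time bound.

**Output.** Conclusion (2) is the stopping condition. Conclusion (3) follows from
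$$0\le\sum_vr'(v)h(v)\le\|r\|_h-(1-\gamma)\|z\|_h .$$

**Deterministic variant.** Without the guess, $\tilde z=0$ and $\Phi_0\le\|r\|_h$. Hence $R=O(\|r\|_h/\theta)$, which is the required bound when $\Delta=2$. No residue becomes negative, so no node is unfired. ∎

## Appendix D. Word Size

The proofs above use exact arithmetic. When $\eta\ge n^{-O(1)}$, numbers of $O(\log n)$ bits suffice. This covers all our applications except SSPPR-A with superpolynomially small $\varepsilon$.

Round the entries of $A$ down to multiples of a sufficiently small power of two $\omega=n^{-\Theta(1)}$. Then $2h$ is a weight for the rounded matrix. In line 4 of Algorithm 1, give all packets but one the size $\theta/\Delta$.

In round $i$, every working value is now an integer multiple of $\omega\theta_i$. That integer is bounded by a polynomial in $n$ and the elapsed time. Restart any run that exceeds twice the bound on its expected time. This changes the expectation by at most a constant factor, and it keeps all these integers within $O(\log n)$ bits.

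The vectors $p$ and $\rho$ do not affect the control flow of Algorithm 2. They are sums of nonnegative terms, so they can be accumulated in floating point with $O(\log n)$-bit mantissas and exponents, as in the model of [4].

Finally, rounding $A$ adds at most $n^{-C}p$ to the true residue, where the constant $C$ can be made as large as desired. By the proof of Lemma 2.2(3), this adds a relative error of $O(n^{1-C})$, which is absorbed by slightly decreasing $c$ or $\varepsilon$.
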